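\documentclass[aps,pra,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\BJ}{\bar J}
\newcommand{\Bh}{\bar h}
\newcommand{\zL}{z_{\mathrm L}}
\newcommand{\K}{\mathcal K}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\title{Localisation of the critical excitations of the quasi-periodic quantum Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the strongly modulated transition of the quasi-periodic (QP) transverse field Ising chain, the excitations are conjectured to localise, with a localisation length $\zeta$ whose exponent $\zL$ equals the dynamical exponent $z$. The evidence so far has been numerical. We prove $\zL=z$ on the self-dual critical line, for every badly approximable wavenumber and almost every modulation amplitude and phase difference. Both the envelope and the mean of $1/\zeta$ over the modes below energy $\epsilon$ equal the integrated density of states, up to a power of $|\log\epsilon|$. The same holds at the zero-wandering transition, where $\zL=z=3/2$. At a multicritical point we show that every finite energy mode has a finite localisation length and that $\zL=z=5/2$. The proof identifies a mechanism, the clustering of four weak bonds, which is absent in the delocalised Aubry-Andr\'e case.
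\end{abstract}

\maketitle

\section{Introduction}

Near a one-dimensional quantum critical point, the integrated density of states $n(\epsilon)$ assigns a length $1/n(\epsilon)$ to each energy. If spatial modulation localises the excitations, their localisation length $\zeta(\epsilon)$ is a second length. The two define the exponents
\begin{equation}
n(\epsilon)\sim\epsilon^{1/z},\qquad 1/\zeta(\epsilon)\sim\epsilon^{1/\zL},
\end{equation}
and single parameter scaling predicts $\zL=z$.

Weak smooth QP modulation is irrelevant at the quantum Ising transition~\cite{luck}. Strong modulation, for which the couplings change sign, leads to the QP-Ising transition~\cite{cl,ccl}. Crowley, Laumann and Chandran~\cite{clc} stated as their Conjecture B that its finite energy excitations are localised, with $\zL=z$ up to logarithms. Their numerics show that the envelope of $1/\zeta$ follows $n(\epsilon)$. Later work has studied QP critical chains by real-space renormalisation~\cite{agv} and has found the same bulk exponents numerically in a cluster-Ising chain~\cite{yly}. To our knowledge it has not been proved that any mode is localised at this transition.

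The usual arguments do not decide the question. Arbitrarily weak couplings are not enough: when the phase difference $\Delta$ between exchange and field vanishes, they are present and yet no mode is localised~\cite{clc}. Herman's bound~\cite{herman83}, and the exact solutions based on Avila's global theory~\cite{avila,jm,zhou}, obtain $1/\zeta$ from the transfer matrix at large imaginary phase. On the critical line that limit gives only $1/\zeta\ge0$.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{llll}
Case & Parameters & Exponents & Established for \\ \hline
1. QP-Ising & almost every $\BJ/A$ and $\Delta$ & $\zL=z$ & envelope and mean of $1/\zeta$\\
2. Zero-wandering & $\Delta\in Q(\mathbb N+\frac12)$, almost every $\BJ/A$ & $\zL=z=3/2$ & envelope and mean of $1/\zeta$\\
Multicritical point & $\Delta=Q/2$, $\BJ=A$ & $\zL=z=5/2$ & every mode
\end{tabular}
\end{ruledtabular}
\caption{\emph{Summary of results} on the self-dual critical line of the model~\eqref{eq:model}, for any badly approximable $Q/2\pi$. Cases 1 and 2 are numbered as in Ref.~\cite{clc}, which predicted $z=3/2$ in Case 2.}
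\label{tab}
\end{table}

In this article we prove the relation $1/\zeta\sim n$ in the cases of Table~\ref{tab}. For typical parameters there are many length scales at which the zeros of the exchange and the field produce four weak bonds close together. Such a cluster traps a mode whose energy is linear in the phase of the modulation. The trapped mode gives a resonance at a complex phase unusually close to the real axis. We show by potential theory that such a resonance forces a finite fraction of the modes at that scale to localise.

Section~\ref{sec:prelim} defines the model and states the results. Section~\ref{sec:scale} determines the energy scale of a window of given length and bounds $1/\zeta$ from above. Section~\ref{sec:crit} gives a criterion for localisation, which Sec.~\ref{sec:loc} verifies. The appendices prove the elementary estimates.

\section{Preliminaries}
\label{sec:prelim}

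\subsection{Model}

We study
\begin{equation}
\label{eq:model}
-\frac12\sum_j\left(J_j\sigma^x_j\sigma^x_{j+1}+h_j\sigma^z_j\right),\qquad
\begin{aligned}
J_j&=\BJ+A\cos(Qj+Q/2+\phi),\\
h_j&=\Bh+A\cos(Qj+\phi+\Delta),
\end{aligned}
\end{equation}
with $0\le\BJ,\Bh\le A$. All these chains are critical. The line $\BJ=\Bh$ is the self-dual line $BC$ of Ref.~\cite{clc}. We choose units with $A=2$ and write $s(x)=2\sin\pi x$ and $\alpha=Q/2\pi$. Up to irrelevant signs,
\begin{equation}
h_j=s(\theta+j\alpha-a_0)\,s(\theta+j\alpha-a_2),\qquad
J_j=s(\theta+j\alpha-a_1)\,s(\theta+j\alpha-a_3),
\end{equation}
where $\theta$ is a global phase and the $a_i$ are the zeros of the couplings. We call the numbers $\theta+j\alpha-a_i$ the \emph{arguments} of the bonds. On the self-dual line $a_3-a_1=a_2-a_0$.

Throughout, $\alpha$ is badly approximable; the golden mean is an example. Write $\|x\|$ for the distance from $x$ to the integers. Any $\ell$ consecutive points $\theta+j\alpha$ are then separated by at least $c/\ell$ on the circle, and they meet every arc of length $C/\ell$. Consecutive continued fraction denominators of $\alpha$ have bounded ratio. The letters $c,C$ denote positive constants, and $\asymp$ means equality up to such constants. They depend only on $\alpha$, except in Case 2, where they may also depend on the parameters.

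\subsection{Majorana chain and localisation length}

The Jordan-Wigner transformation gives a hopping matrix $H$ in which the bond $t_p$ joins sites $p$ and $p+1$, with $t_{2j-1}=h_j$ and $t_{2j}=J_j$. A \emph{cell} is a pair of sites $2j-1,2j$. The function $n(\epsilon)$ counts the modes per cell with energy in $[0,\epsilon]$.

Put $\epsilon=\I\mu$. For an interval $S$ of sites let $Z_S=\det(\mu+\I H_S)$. These determinants obey $Z_{p+1}=\mu Z_p+t_p^2Z_{p-1}$, with transfer matrices $\left(\begin{smallmatrix}\mu&t_p^2\\1&0\end{smallmatrix}\right)$. Let $\Lambda(\epsilon,y)$ be the growth rate per cell of the norm of their product at the complex phase $\theta+\I y$. It takes the same value for almost every $\theta$ and is even in $\epsilon$. As a decreasing limit of phase averages of logarithms of norms, it is plurisubharmonic in $(\epsilon,\theta+\I y)$. In particular it is convex in $y$.

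Since $\int_0^1\log|s|=0$, the inverse localisation length is $L(\epsilon)\equiv1/\zeta(\epsilon)=\Lambda(\epsilon,0)\ge0$, and $L(0)=0$. We call a mode localised if $L>0$ at its energy. The Thouless formula~\cite{thouless,cs} reads
\begin{equation}
\label{eq:thouless}
L(\epsilon)=\int_0^\infty\log\left|1-\epsilon^2/\lambda^2\right|dn(\lambda).
\end{equation}
It implies $L(\epsilon)\le L(\I|\epsilon|)$ and $n(\mu)\log2\le L(\I\mu)$ for $\mu>0$. The function $L$ is continuous on $\mathbb C$, because the Lyapunov exponent of an analytic, possibly singular, cocycle over an irrational rotation is continuous in the cocycle (Ref.~\cite{ajs}, Theorem 1.5).

\subsection{Distinct cases analysed}

Define the mean and the envelope of the inverse localisation length by
\begin{equation}
\bar\kappa(\epsilon)=\frac1{n(\epsilon)}\int_0^\epsilon\frac{dn(\lambda)}{\zeta(\lambda)},\qquad
\kappa^*(\epsilon)=\max_{\lambda\in\mathrm{spec}(H)\cap[0,\epsilon]}\frac1{\zeta(\lambda)} .
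\end{equation}
Only energies in the spectrum enter. We treat the following cases.
\begin{enumerate}
\item \emph{QP-Ising:} Lebesgue almost every $(\BJ/A,\Delta)$ with $\Bh=\BJ$, or almost every $(\BJ/A,\Bh/A,\Delta)$.
\item \emph{Zero-wandering:} $\Bh=\BJ$ and $\Delta=Q(d+\frac12)$ with $d\ge0$ an integer, so that $J_{j+d}=h_j$, and almost every $\BJ/A$. We may assume $a_2-a_0\notin\mathbb Z+\alpha\mathbb Z$.
\end{enumerate}

\begin{theorem}
\label{thm:main}
(a) For all parameters in Eq.~\eqref{eq:model}, $1/\zeta(\epsilon)\le Cn(\epsilon)$ for small $\epsilon>0$.

(b) In Cases 1 and 2, for all sufficiently small $\epsilon>0$,
\begin{equation}
\label{eq:main}
\frac{n(\epsilon)}{|\log\epsilon|^{C}}\le\bar\kappa(\epsilon)\le\kappa^*(\epsilon)\le Cn(\epsilon).
\end{equation}
Moreover, for $\epsilon$ in a set of positive lower logarithmic density, a fraction at least $c$ of the modes below $\epsilon$ have $1/\zeta\ge c\,n(\epsilon)$. In Case 2, $n(\epsilon)\asymp\epsilon^{2/3}$.
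\end{theorem}

Thus $\log\bar\kappa/\log\epsilon$, $\log\kappa^*/\log\epsilon$ and $\log n/\log\epsilon$ have the same limit points as $\epsilon\to0$. This is the precise meaning of $\zL=z$.

\begin{theorem}
\label{thm:B}
If $\BJ=\Bh=A$ and $\Delta=Q/2$, then $\zeta(\epsilon)<\infty$ for every $\epsilon>0$, and $1/\zeta(\epsilon)\asymp n(\epsilon)\asymp\epsilon^{2/5}$ for small $\epsilon$.
\end{theorem}

\subsection{Masses}

The determinant $Z_S$ is a monomer-dimer partition function~\cite{hl}, with weight $\mu$ for each unpaired site and $t_p^2$ for each dimer. As in Dyson's harmonic chain~\cite{dyson}, introduce \emph{masses} by $m_pm_{p+1}t_p^2=1$. They are fixed up to a \emph{gauge}, which multiplies the odd masses and divides the even masses by the same factor. Then
\begin{equation}
\label{eq:cont}
Z_S=\K_S\prod_{p\in S}m_p^{-1},\qquad \K_S=\det\left(\mathrm{diag}(\mu m_p)+\I H_0\right),
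\end{equation}
where $H_0$ has unit hopping. The continuant $\K_S$ gives weight $\mu m_p$ to each unpaired site and weight $1$ to each dimer. In every term the unpaired sites alternate in parity.

\section{Dynamical scaling}
\label{sec:scale}

We first remove the weakest bonds. The \emph{$k$-regularised} chain is obtained by replacing $s$ with $s_k=\max(|s|,1/k)$. The next two lemmas are proved in Appendix~\ref{app:sums}.

\begin{lemma}
\label{lem:cot}
The sum of $\cot\pi(\theta+j\alpha)$ over those $0\le j<\ell$ with $\|\theta+j\alpha\|\ge\delta$ is $O(\ell+1/\delta)$. If this condition excludes no term and $\ell=O(1/\delta)$, the bound persists when $\theta$ is shifted by a complex $v$ with $|v|\le\delta/2$.
\end{lemma}

\begin{lemma}
\label{lem:scale}
For each integer $k\ge1$ there is an energy $\epsilon_k$ with the following property. For every $\theta$ and every window of $O(k)$ cells, the $k$-regularised masses have a gauge in which each sum of $k$ consecutive masses of one parity in the window is $\asymp1/\epsilon_k$.
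\end{lemma}

We shall often use two comparisons in a window of $O(k)$ cells, with the gauge fixed at one site. First, by Lemma~\ref{lem:cot}, moving the phase or the zeros by $O(1/k)$ changes the $k$-regularised masses, and hence $\epsilon_k$, by bounded factors. Second, call the window \emph{$k$-regular} if all its arguments satisfy $\|x\|\ge c/k$. Only $O(1)$ arguments have $\|x\|\le1/k$. In a $k$-regular window the true masses are therefore comparable to the $r$-regularised masses for every $r\ge k$.

\begin{proposition}
\label{prop:scale}
Uniformly in the positions of the zeros,
\begin{equation}
n(\epsilon_k)\asymp L(\I\epsilon_k)\asymp1/k,\qquad
\epsilon_r\asymp\epsilon_k\ \ (k\le r\le2k),\qquad
\epsilon_r\le C\epsilon_k\,k/r\ \ (r\ge k).
\end{equation}
\end{proposition}

\begin{proof}
For $k\le r\le 2k$ the two regularisations differ by bounded factors on $O(1)$ bonds of a window, so $\epsilon_r\asymp\epsilon_k$.

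If $c$ is small, at least half of all phases start a $k$-regular window of $3k$ cells. Disjoint windows of this kind therefore have density at least $c/k$. For $r\ge k$ choose a window of $O(r)$ cells that contains $cr/k$ of them. Let $M^{\rm o}_i$ and $M^{\rm e}_i$ be their odd and even $r$-regularised masses. The inequality $\sum M_i^{\rm o}\sum M_i^{\rm e}\ge(\sum\sqrt{M_i^{\rm o}M_i^{\rm e}})^2$ gives $\epsilon_r^{-2}\ge c(r/k)^2\epsilon_k^{-2}$.

\emph{Upper bound.} For $\mu>0$, $L(\I\mu)$ is the growth rate of $Z_S$, and regularisation increases $Z_S$. Use Eq.~\eqref{eq:cont} for the regularised chain at $\mu=\epsilon_k$. The product of inverse masses grows at the rate $4\int\log s_k=O(1/k)$. The continuant is an entry of a product of alternating upper and lower shears with entries $\mu m_p$. In the gauge of Lemma~\ref{lem:scale}, each block of $k$ cells has norm at most $\exp(\mu\sum m_p)\le C$. The gauges of adjacent blocks are comparable, so changing gauge costs a further bounded factor per block. Hence $L(\I\epsilon_k)\le C/k$.

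\emph{Lower bound.} In a $k$-regular window of $3k$ cells take $\psi_p=\pm\sqrt{m_p}f_p$ on the odd sites, with the signs of the zero mode. Then $|(H\psi)_p|^2=(f_{p+1}-f_{p-1})^2/m_p$ on the even sites. Let $f$ rise from $0$ to $1$ over the first third, in steps proportional to the even masses, stay at $1$ over the middle third, and fall likewise over the last. This gives $\sum|(H\psi)_p|^2\le C\epsilon_k$ and $\sum|\psi_p|^2\ge c/\epsilon_k$. Different windows give disjoint supports, so $n(C\epsilon_k)\ge c/k$ by the min-max principle. Replacing $k$ by a large fixed multiple gives $n(\epsilon_k)\ge c/k$. Equation~\eqref{eq:thouless} supplies the remaining two inequalities.
\end{proof}

It follows that $ck^{-C}\le\epsilon_k\le C/k$. Given a small $\epsilon$, choose $k$ with $\epsilon_k\ge\epsilon>\epsilon_{k+1}$. Then $L(\epsilon)\le L(\I\epsilon_k)\le Cn(\epsilon_{k+1})\le Cn(\epsilon)$, which is Theorem~\ref{thm:main}(a).

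In Case 2, writing $\tilde h$ for the regularised field, the regularised masses are
\begin{equation}
\label{eq:zw}
m_{2j-1}=\prod_{i=j-d}^{j-1}\tilde h_i^{2},\qquad m_{2j}=\prod_{i=j-d}^{j}\tilde h_i^{-2}.
\end{equation}
Since $a_2-a_0\notin\mathbb Z+\alpha\mathbb Z$, at most one sine factor in each product is small. Over $k$ cells the odd masses sum to $\asymp k$ and the even masses to $\asymp k^2$. Thus $\epsilon_k\asymp k^{-3/2}$ and $n(\epsilon)\asymp\epsilon^{2/3}$. At the point of Theorem~\ref{thm:B} the odd masses equal $1$ and the even masses are values of $s_k^{-4}$. There $\epsilon_k\asymp k^{-5/2}$ and $n(\epsilon)\asymp\epsilon^{2/5}$.

\section{A criterion for localisation}
\label{sec:crit}

Consider the second difference
\begin{equation}
D(\epsilon,y)=\tfrac12\left[\Lambda(\epsilon,y)+\Lambda(\epsilon,-y)\right]-L(\epsilon).
\end{equation}
It is non-negative, even and convex in $y$. In Avila's theory~\cite{avila}, for $\epsilon$ off the spectrum, it vanishes up to a first turning point and then grows linearly. For Schr\"odinger operators, Ref.~\cite{gjyz} identifies the turning points with Lyapunov exponents of the dual model. Our criterion says that if the first turning point is much smaller than $L$ at one energy, but not at somewhat larger energies, then there are localised modes. It involves only non-real energies.

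\begin{lemma}
\label{lem:crit}
Let $0<\mu_0<R$ and $y_0,y_1\in(0,1)$. Suppose that
\begin{align}
D(\epsilon,y_0)&\le y_0/2\quad\text{whenever }|\epsilon|=R,\ |\Im\epsilon|\ge R/2,\label{eq:H1}\\
D(\I\mu_0,y_1)&\ge y_1.\label{eq:H2}
\end{align}
Put $K=1+6L(\I R)/y_0$ and $L_{\min}=\frac12[L(\I\mu_0)-Ky_1]$. If $L_{\min}>0$, the modes with $0<\lambda<R$ and $L(\lambda)>L_{\min}$ have density at least $L_{\min}/[2K\log(2R/\mu_0)]$.
\end{lemma}

\begin{proof}
Define $\Gamma(\epsilon)=\sup_{0<y<1}[y-D(\epsilon,y)]\ge0$. Equation~\eqref{eq:H1} gives $\Gamma\ge y_0/2$ on the two arcs. Equation~\eqref{eq:H2} and convexity give $\Gamma(\I\mu_0)\le y_1$.

Kiselman's minimum principle~\cite{kiselman} states that if $\Phi(\epsilon,v)$ is plurisubharmonic for $\epsilon\in\mathbb C$ and $v$ in a horizontal strip, and is independent of $\Re v$, then $\inf_v\Phi$ is subharmonic in $\epsilon$. Taking $\Phi=L(\epsilon)+D(\epsilon,\Im v)-\Im v$ shows that $L-\Gamma$ is subharmonic.

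On the disc $|\epsilon|\le R$, where $L\le L(\I R)$, set
\begin{equation}
\Psi=L-K\Gamma-\frac{2L(\I R)}{R^2}\left(\Re\epsilon^2+\mu_0^2\right).
\end{equation}
The last term plays the role of Benedicks' comparison of harmonic measures in slit domains~\cite{benedicks}. On the boundary circle $\Psi\le0$. Indeed, where $|\Im\epsilon|\le R/2$ we have $\Re\epsilon^2\ge R^2/2$, and elsewhere $K\Gamma\ge3L(\I R)$. On the real axis $\Psi\le L$, while $\Psi(\I\mu_0)\ge2L_{\min}$.

Extend $dn$ symmetrically to negative energies. Let $U\ge0$ be the Green potential in the disc of its restriction to $\{L>L_{\min}\}$. By Eq.~\eqref{eq:thouless}, $L+U$ is harmonic off the closed set $F=\{\lambda\in\mathbb R:L(\lambda)\le L_{\min}\}$. Therefore
\begin{equation}
\Psi-(K-1)U=K(L-\Gamma)-(K-1)(L+U)+\text{harmonic}
\end{equation}
is subharmonic off $F$. It is upper semicontinuous on the closed disc, since $L$ is continuous and $U$ is lower semicontinuous. It is at most $L_{\min}$ on $F$ and on the circle, and so everywhere in the disc. Hence $KU(\I\mu_0)\ge L_{\min}$. The Green function between $\I\mu_0$ and any real point is at most $\log(2R/\mu_0)$, which gives the claim.
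\end{proof}

\section{Localisation of excitations}
\label{sec:loc}

\subsection{Aligned zeros}

We say the zeros are \emph{aligned at scale $k$ with tolerance $\tau$} if
\begin{equation}
a_i=a_0+k_i\alpha+u_i \bmod 1,\qquad |u_i|\le\tau/k\qquad(i=1,2,3),
\end{equation}
for integers with $k_3\le6k$ and $k_1,\,k_2-k_1,\,k_3-k_2\ge k$. In Case 2 we ask instead that $k_3\le 6k$, $k_1=k_3-k_2=d$ and $k_2-k_1\ge k$.

\begin{proposition}
\label{prop:loc}
There are $\tau,c>0$ such that, if the zeros are aligned at a large scale $k$ with tolerance $\tau$, the modes with $\lambda\le\epsilon_k$ and $1/\zeta(\lambda)\ge c/k$ have density at least $c/k$.
\end{proposition}

The proof runs to the end of Sec.~\ref{sec:IR}. We take $\tau=N^{-2}$, where $N$ is a large integer fixed last, and put $\ell=Nk$. Until then all constants are independent of $N$.

With $x_j=\theta+j\alpha-a_0$, the couplings are
\begin{equation}
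h_j=s(x_j)\,s(x_{j-k_2}-u_2),\qquad J_j=s(x_{j-k_1}-u_1)\,s(x_{j-k_3}-u_3).
\end{equation}
Whenever $\|x_j\|$ is small, the four bonds $h_j$, $J_{j+k_1}$, $h_{j+k_2}$, $J_{j+k_3}$ are weak together. They enclose three intervals $S_1,S_2,S_3$ of odd length, whose end sites are even, odd and even respectively. We call their union the \emph{cluster} at $j$.

The $r$-regularised chain with $u_i=0$ serves as a reference. Its masses are
\begin{equation}
\label{eq:ref}
m^{(r)}_{2j-1}=m_*\prod_{i=j-k_1}^{j-1}s_r(x_i)^2\prod_{i=j-k_3}^{j-k_2-1}s_r(x_i)^2,\qquad
m^{(r)}_{2j}=\frac1{m_*}\prod_{i=j-k_1}^{j}s_r(x_i)^{-2}\prod_{i=j-k_3}^{j-k_2}s_r(x_i)^{-2}.
\end{equation}
For $r=k$ these are fixed functions of $x_j$ whose logarithms are $O(k)$-Lipschitz. The last step of the proof of Lemma~\ref{lem:scale} then applies to each parity separately. So a single choice of $m_*$ makes every sum of $k$ consecutive masses $m^{(k)}$ of one parity $\asymp1/\epsilon_k$, along the whole chain. We use this $m_*$ for all $r$.

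In a cluster with $\|x_j\|\le1/k$, the masses $m^{(k)}$ satisfy
\begin{equation}
\label{eq:M}
\text{mass of }S_i\text{ on the parity of its ends}\asymp1/\epsilon_k,\qquad
\text{mass on the other parity}\le C/\epsilon_k .
\end{equation}
This is immediate when $S_i$ has $k$ sites of the parity of its ends. For $S_1$ and $S_3$ in Case 2, Eq.~\eqref{eq:zw} shows that the even site next to a weak field already has a fixed fraction of the even mass of $k$ cells.

Next compare $m^{(\ell)}$ with $m^{(k)}$. Each product in Eq.~\eqref{eq:ref} involves at most one index with $\|x_i\|<c/k$, and the other indices change it by a bounded factor. If $c$ is small, most blocks of $k$ cells involve no such index. The odd masses can only decrease from $m^{(k)}$ to $m^{(\ell)}$. The even masses gain a factor $\asymp[ks_\ell(x_i)]^{-2}$ on the $O(1)$ blocks that involve such an index $i$. Also $\sum_is_\ell(x_i)^{-2}\le C\ell^2$ over $O(\ell)$ consecutive indices. In any window of between $\ell$ and $C\ell$ cells, the masses $m^{(\ell)}$ therefore have
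\begin{equation}
\label{eq:long}
\text{odd sum}\asymp N/\epsilon_k,\qquad\text{even sum}\le CN^2/\epsilon_k .
\end{equation}
A window of $C\ell$ cells contains a cluster with $\|x_j\|\le1/\ell$. By Eq.~\eqref{eq:M}, its interval $S_1$ alone has even mass at least $cN^2/\epsilon_k$. Since $|u_i|\le1/\ell$, Lemma~\ref{lem:scale} gives
\begin{equation}
\label{eq:32}
\epsilon_\ell\asymp N^{-3/2}\epsilon_k .
\end{equation}

\subsection{Cutting the chain}

Fix $Y$ with $2|u_i|\le Y\le c/k$. Call a cluster \emph{active} if $\|x_j\|<Y$. Active clusters have density $2Y$, and their spacing is $\asymp1/Y$. Removing their weak bonds leaves \emph{segments} of odd length: the intervals $S_i$, and long segments between clusters. The arguments of all bonds inside a segment satisfy $\|x\|\ge Y/2$. The intervals $S_i$, and the $k$ cells on either side of an active cluster, are $k$-regular. At the phase $\theta+\I y$ with $|y|\le Y$, each removed bond obeys
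\begin{equation}
\label{eq:weak}
|t_p|^2\,m^{(k)}_pm^{(k)}_{p+1}\le C(kY)^2,
\end{equation}
because one of its sine factors is $O(Y)$, whereas in the reference chain that factor is $1/k$.

For an interval $S$, let $g^{\rm L}$, $g^{\rm R}$ and $g^{\rm LR}$ be the determinant with the first site, the last site or both deleted, divided by $Z_S$. For a single site $g^{\rm LR}=0$. A subscript $0$ denotes the value at $y=0$ with $\mu$ replaced by $|\mu|$. The next two lemmas are proved in Appendix~\ref{app:seg}.

\begin{lemma}
\label{lem:seg}
Let $|\arg\mu|\le\pi/3$ and $|y|\le cY$.

(i) On each segment $Z_S\neq0$, $|g^{\rm L}|\le Cg_0^{\rm L}$, $|g^{\rm R}|\le Cg_0^{\rm R}$ and $|g^{\rm LR}|\le Cg_0^{\rm L}g_0^{\rm R}$.

(ii) Take a sub-interval of odd length at an end $p$ of a segment. Let $M$ be its mass on the parity of $p$, and $M'$ its remaining mass. At that end $g_0\le m_p\left(1/(|\mu|M)+|\mu|M'\right)$.

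(iii) The absolute values of the second differences $\frac12\log|Z_S(y)Z_S(-y)|-\log|Z_S(0)|$, summed over the segments, amount to at most $C(y/Y)^2[Y+L(\I|\mu|)]$ per cell.
\end{lemma}

\begin{lemma}
\label{lem:glue}
Let the chain be divided into intervals $I_i$ with $Z_{I_i}\ne0$. Suppose there are positive bounded numbers $\hat g^{\rm L}_i,\hat g_i^{\rm R}$ with $|g_i^{\rm L}|\le\hat g_i^{\rm L}$, $|g_i^{\rm R}|\le\hat g_i^{\rm R}$ and $|g_i^{\rm LR}|\le\hat g_i^{\rm L}\hat g_i^{\rm R}$. Suppose each joining bond satisfies $|t|^2\hat g_i^{\rm R}\hat g_{i+1}^{\rm L}\le\eta\le1/10$. Then the logarithm of the norm of the transfer matrix across $I_1,\dots,I_r$ is $\sum_i\log|Z_{I_i}|+O(\eta r)+O(1)$.
\end{lemma}

Lemma~\ref{lem:glue} is a simple form of the avalanche principle~\cite{gs}. We apply it at the three heights $0,\pm y$, with a phase $\theta$ at which all three growth rates equal $\Lambda$.

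\subsection{No resonance at the energy $\epsilon_k$}

We verify Eq.~\eqref{eq:H1} with $R=\epsilon_k$. As $\Lambda$ is even in $\epsilon$, we may take $|\mu|=\epsilon_k$ and $|\arg\mu|\le\pi/3$. Put $Y=\beta/k$ and $y_0=\beta^{5/2}/k$ with $\beta$ small, and cut all four weak bonds of each active cluster.

Apply Lemma~\ref{lem:seg}(ii) to the whole of each $S_i$, using Eq.~\eqref{eq:M}, and to about $k$ cells at each end of a long segment. At every end $p$ we may take $\hat g=Cm_p^{(k)}$. Equation~\eqref{eq:weak} then gives $\eta=C\beta^2$. Lemmas~\ref{lem:glue} and~\ref{lem:seg}(iii), with Proposition~\ref{prop:scale}, yield
\begin{equation}
D(\epsilon,y_0)\le C\eta Y+C(y_0/Y)^2/k\le C\beta^3/k=C\beta^{1/2}y_0 .
\end{equation}
Fix $\beta$ so that this is at most $y_0/2$. The constant $K$ of Lemma~\ref{lem:crit} is then bounded independently of $k$ and $N$.

\subsection{A resonance at the energy $\epsilon_\ell$}
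\label{sec:IR}

We verify Eq.~\eqref{eq:H2} with $\mu=\mu_0=\epsilon_\ell$. Set
\begin{equation}
\delta=\mu_0/\epsilon_k\asymp N^{-3/2},\qquad W=\delta/k,\qquad y_1=C_1W,\qquad Y=N^{-6/5}/k,
\end{equation}
where $C_1$ is a large constant. For large $N$ we have $|u_i|\le W$ and $y_1\ll Y\ll1/\ell$. This time we cut only the two outer weak bonds of each active cluster.

\emph{The cluster.} Write $v=x_j+\I y$, with $x_j$ taken in $(-Y,Y)$ and $y\in\{0,\pm y_1\}$. By Lemma~\ref{lem:cot}, the masses in $S_i$ equal their values at $v=0$ up to factors $1+O(kY)$. Let $M$ be the mass of $S_i$ at $v=0$ on the parity of its ends. Equation~\eqref{eq:M} gives $\mu M\asymp\delta$. Each further pair of unpaired sites in the continuant costs a factor $O(\delta^2)$, and $\delta^2\ll kY$. Thus $\K_{S_i}=\mu M[1+O(kY)]$. Deleting one end site gives a continuant $1+O(\delta^2)$, and deleting both gives $O(\delta)$. Consequently, at either end $p$,
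\begin{equation}
Z_{S_i}(v)=Z_{S_i}(0)[1+O(kY)],\qquad g=\frac{m_p}{\mu M}[1+O(kY)],\qquad|g^{\rm LR}|\le C\delta^2|g^{\rm L}g^{\rm R}| .
\end{equation}

Now sum over the occupation of the two inner weak bonds. The determinant of the cluster is
\begin{equation}
Z_{S_1}Z_{S_2}Z_{S_3}\left[1+X_1+X_2+O(\delta^2|X_1X_2|)\right],\qquad X_i=t^2g^{\rm R}_{S_i}g^{\rm L}_{S_{i+1}},
\end{equation}
where $t$ joins $S_i$ to $S_{i+1}$. This bond vanishes linearly at $v=u_i$. Comparing it with the reference bond as in Eq.~\eqref{eq:weak}, we find
\begin{equation}
X_i=b_i\,\frac{(v-u_i)^2}{W^2}\,[1+O(kY)],
\end{equation}
with positive numbers $b_i\asymp1$ that are the same for all clusters. Define
\begin{equation}
P(v)=1+\frac{b_1(v-u_1)^2+b_2(v-u_2)^2}{W^2}.
\end{equation}
Its roots $v_*,\bar v_*$ satisfy $|v_*|\le CW$; they are the resonance. For large $C_1$ we have $|P(v)|\asymp1+|v|^2/W^2$ at all three heights. Since also $\delta^2|X_2|\le C(kY)^2$,
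\begin{equation}
\label{eq:cluster}
\log|Z_{\rm cluster}(v)|=\text{const}+\log|P(v)|+O(kY).
\end{equation}

The same expansion with end sites deleted gives numerators that are $O(1+|X_1|+|X_2|)$ times $g^{\rm L}_{S_1}$, $g^{\rm R}_{S_3}$ or their product. At the ends of the cluster we may therefore take $\hat g=Cm_p^{(k)}/\delta\asymp m_p^{(k)}N^{3/2}$.

\emph{The long segments.} Their end sites are odd, and the $\ell$ cells next to an active cluster are $\ell$-regular. At the end site $m_p^{(\ell)}\asymp m_p^{(k)}$, because Eq.~\eqref{eq:ref} for that site does not involve the index $j$. Equation~\eqref{eq:long} gives $\mu M\asymp\delta N$ and $\mu M'\le C\delta N^2$. By Lemma~\ref{lem:seg} we may take $\hat g=Cm_p^{(k)}N^{1/2}$. Equation~\eqref{eq:weak} then gives $\eta=C(kY)^2N^2=CN^{-2/5}$.

\emph{The sum.} The phases $x_j$ are equidistributed, so the terms $\log|P|$ contribute
\begin{equation}
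\int_{-Y}^{Y}\left[\tfrac12\log|P(x+\I y_1)P(x-\I y_1)|-\log P(x)\right]dx
=2\pi\left(y_1-|\Im v_*|\right)+O(y_1^2/Y)
\end{equation}
to $D(\I\mu_0,y_1)$. Here we used $\int_{\mathbb R}\log|1+\I a/x|\,dx=\pi|a|$ for real $a$. There are four errors, which we list in units of $1/k$:
\begin{itemize}
\item the tails of the integral give $O(N^{-9/5})$;
\item the error in Eq.~\eqref{eq:cluster}, at density $2Y$, gives $O(N^{-12/5})$;
\item Lemma~\ref{lem:glue} gives $O(\eta kY)=O(N^{-8/5})$;
\item the long segments give $O(N^{-8/5})$, by Lemma~\ref{lem:seg}(iii) and $L(\I\mu_0)\asymp1/\ell$.
\end{itemize}
All are small compared with $ky_1\asymp N^{-3/2}$. Fixing $C_1$ large, we obtain $D(\I\mu_0,y_1)\ge y_1$ for all large $N$.

Both hypotheses of Lemma~\ref{lem:crit} now hold, and
\begin{equation}
2L_{\min}=L(\I\epsilon_\ell)-Ky_1\ge\left(cN^{-1}-CN^{-3/2}\right)/k .
\end{equation}
Fix $N$ so large that the second term is at most half the first. Then $L_{\min}\ge c/k$, and $R/\mu_0$ is bounded by Eq.~\eqref{eq:32}. Lemma~\ref{lem:crit} proves Proposition~\ref{prop:loc}. \qed

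\subsection{QP-Ising and Zero-wandering cases: proof of Theorem~\ref{thm:main}(b)}

It remains to show that alignment occurs often. On the self-dual line, use $(a_1-a_0,a_2-a_0)$ as coordinates on a two-torus. For $0<\BJ<A$ this is a local diffeomorphism from $(\BJ/A,\Delta)$, so null sets correspond.

Fix $\tau$ and a large integer $b$, and divide the torus into nested squares of side $b^{-i}$. Put $k=C_2b^i$, with $C_2$ a large integer. Every square of generation $i$ then contains a point $(k_1\alpha,k_2\alpha)$ with $k_1\in[k,2k]$ and $k_2\in[3k,4k]$. Mark one square of generation $i+1$ inside it that contains such a point. If $b\ge2C_2/\tau$, the whole marked square is aligned at scale $k$ with tolerance $\tau$, on taking $k_3=k_1+k_2$.

The events of lying in a marked square are independent across generations, and each has probability $b^{-2}$. By the strong law of large numbers they occur, almost surely, for a set of $i$ of positive density. By the Borel-Cantelli lemma, for all large $i$ one of them occurs between generations $i$ and $i+C\log i$. So for almost every parameter and every large $k$, the zeros are aligned at some scale
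\begin{equation}
\label{eq:return}
k\le r\le k(\log k)^C .
\end{equation}

For independent $\BJ,\Bh$ the argument is the same on the three-torus, with $k_3\in[5k,6k]$. In Case 2 it is the same on the circle of values of $a_2-a_0$, with $k_1=d$ and $k_3=k_2+d$. There $\tau$ depends on the parameter, so we apply the argument for $\tau=1,\frac12,\frac13,\dots$ at once.

Given a small $\epsilon$, Proposition~\ref{prop:scale} provides $k$ with $n(\epsilon)\asymp1/k$, $\log k\asymp|\log\epsilon|$ and $\epsilon_r\le\epsilon$ for all $r\ge k$. Take $r$ from Eq.~\eqref{eq:return}. Proposition~\ref{prop:loc} gives $\int_0^\epsilon L\,dn\ge c/r^2$, and so $\bar\kappa(\epsilon)\ge ck/r^2$. This is the lower bound in Eq.~\eqref{eq:main}. The upper bound is part (a).

Finally, if the zeros are aligned at scale $r$ and $\epsilon_r\le\epsilon\le2\epsilon_r$, then $n(\epsilon)\asymp1/r$. A fixed fraction of the modes below $\epsilon$ then have $1/\zeta\ge cn(\epsilon)$. By Proposition~\ref{prop:scale}, these energies have positive lower logarithmic density. \qed

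\subsection{Multicritical point: proof of Theorem~\ref{thm:B}}

Section~\ref{sec:scale} gives $L(\epsilon)\le Cn(\epsilon)\asymp\epsilon^{2/5}$, so only a lower bound on $L$ is needed. After a shift of the phase, $h_j=J_j=s(\theta+j\alpha)^2$. Put $f_j=(-1)^jh_j\psi_{2j}$. The equation $H\psi=\epsilon\psi$ becomes
\begin{equation}
2f_j-f_{j+1}-f_{j-1}=\epsilon^2V(\omega^j\xi)f_j,\qquad V(\xi)=\frac{\xi^2}{(1-\xi)^4}=\sum_{i\ge2}\binom{i+1}3\xi^i,
\end{equation}
with $\xi=\e^{2\pi\I\theta}$ and $\omega=\e^{2\pi\I\alpha}$. Let $L_y\ge0$ be the Lyapunov exponent of $T(\xi)=\left(\begin{smallmatrix}2-\epsilon^2V&-1\\1&0\end{smallmatrix}\right)$ on $|\xi|=\e^{-2\pi y}$. The change of variables has log-integrable coefficients, so $L_0=L(\epsilon)$. The exponent of the polynomial matrix $s^4T$ is $L_y+4\pi|y|$ and is convex. Hence $L_y\to L(\epsilon)$ as $y\to0$.

As in Sarnak's treatment of one-sided potentials~\cite{sarnak}, we seek a formal solution $f_j=F(\omega^j\xi)$ with $F=\sum_{r\ge0}F_r\xi^r$ and $F_0=1$. Its coefficients obey
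\begin{equation}
s(r\alpha)^2F_r=\epsilon^2\sum_{i=2}^r\binom{i+1}3F_{r-i},
\end{equation}
and are non-negative. For $\ell\ge2$ choose $0=r_0<r_1<\cdots$ with gaps between $\ell$ and $C\ell$ and with $\|r_i\alpha\|\le1/\ell$. Keeping one term of the sum gives $F_{r_{i+1}}\ge c\epsilon^2\ell^5F_{r_i}$. The factor is at least $2$ for a suitable $\ell\asymp\max(1,\epsilon^{-2/5})$. Thus
\begin{equation}
\label{eq:growth}
\limsup_{r\to\infty}r^{-1}\log F_r\ge c\min(1,\epsilon^{2/5}).
\end{equation}

We now bound this growth by $L$. On vector-valued power series define $(\mathcal T\mathbf v)(\xi)=T(\xi/\omega)\mathbf v(\xi/\omega)$. The series $\mathbf F=(F(\xi),F(\xi/\omega))^{\mathsf T}$ is fixed by $\mathcal T$. On a leading term of order $\xi^i$, $\mathcal T$ acts as $\omega^{-i}T(0)$, and $(T(0)-1)^2=0$. Let $\mathcal P(x)=\prod_{i=1}^r(1-\omega^ix)^2$. Then $\mathcal P(\mathcal T)$ annihilates, modulo $\xi^{r+1}$, every series without a constant term. Hence
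\begin{equation}
\label{eq:filter}
\mathcal P(\mathcal T)(1,1)^{\mathsf T}=\mathcal P(1)\,\mathbf F\bmod\xi^{r+1}.
\end{equation}

The Denjoy-Koksma inequality of Appendix~\ref{app:sums}, applied on $O(\log r)$ blocks, bounds any sum of $\log s_r$ over $r$ consecutive phases by $O(\log^2r)$. So $\mathcal P$ is at most $\e^{o(r)}$ on the unit circle, and so are its coefficients. Also $|\mathcal P(1)|=\e^{o(r)}$, because $\|i\alpha\|\ge c/r$ for $1\le i\le r$.

For $y>0$ the matrix $T$ is continuous on the circle $|\xi|=\e^{-2\pi y}$. Products of at most $2r$ such matrices along the rotation are then bounded by $\e^{2rL_y+o(r)}$, uniformly in the phase~\cite{furman}. Cauchy's estimate in Eq.~\eqref{eq:filter} gives $F_r\le\e^{r(2\pi y+2L_y)+o(r)}$. Letting $y\to0$ and using Eq.~\eqref{eq:growth}, we find $L(\epsilon)\ge c\min(1,\epsilon^{2/5})$. \qed

\section{Discussion}

We have shown that the localisation length and the inverse density of states scale together at the self-dual QP-Ising transition, as conjectured in Ref.~\cite{clc}. The proof does not use the value of $z$ or of the wandering coefficient. It rests on a comparison between two exponents at an alignment. The resonance of a cluster approaches the real phase axis linearly in the energy, whereas $L$ at imaginary energy falls only as the power $2/3$.

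The mechanism also shows why some parameters must be excluded. At $\Delta=0$ one zero of the exchange lies at $a_0-\alpha/2$. Its distance from $a_0+j\alpha$ is at least $\frac12\|(2j+1)\alpha\|\ge c/j$, so alignment with small tolerance never occurs. This agrees with the delocalisation found in the Aubry-Andr\'e case~\cite{clc}.

Several questions remain open. Theorem~\ref{thm:main} controls the envelope, the mean and a fraction of the modes; only at the multicritical point have we shown that every mode is localised. Localisation here means a positive Lyapunov exponent, and we have not proved that the spectrum is pure point. The theorem holds for almost every amplitude, and does not cover a prescribed value such as $\BJ/A=1/2$. It does not treat the phase boundaries on which only one coupling changes sign. In Case 1 it identifies $\zL$ with $z$, as limit points, without evaluating either. The logarithm in Eq.~\eqref{eq:main} comes from the waiting time between aligned scales, and we do not know whether it is needed.

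\appendix

\section{Sums over the rotation}
\label{app:sums}

Estimates of this kind are familiar from the study of sine products~\cite{lubinsky}. We use the Denjoy-Koksma inequality~\cite{herman79}: if $q$ is a continued fraction denominator of $\alpha$, then $|\sum_{j<q}f(\theta+j\alpha)-q\int f|\le\mathrm{Var}f$.

\begin{proof}[Proof of Lemma~\ref{lem:cot}]
Split the sum into consecutive blocks whose lengths $q_1\le q_2\le\cdots$ are denominators, each used a bounded number of times. The first $i$ blocks contain $O(q_i)$ points. For small $c$, at most one of these points has $\|x\|<c/q_i$.

In block $i$, raise the cut-off to $\max(\delta,c/q_i)$. The truncated cotangent has mean zero and variation $O(q_i)$, so the block now contributes $O(q_i)$. At most one term has been dropped from each block. If the next dropped term after block $i$ lies in block $i'$, the term dropped from block $i$ has $\|x\|\ge c/q_{i'}$ and is $O(q_{i'})$. The last dropped term is $O(1/\delta)$. The total is $O(\ell+1/\delta)$.

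A complex shift changes each term by $O(|v|/\|x\|^2)$. By the separation of the points, $\sum\|x\|^{-2}=O(\ell^2+\delta^{-2})$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Let $f_j(\theta)=\sum_{i<j}\log s_k(\theta+i\alpha)$. By Lemma~\ref{lem:cot}, $|f_j'|\le C(j+k)$. Let $q\asymp k$ be the largest denominator not exceeding $k$. Since $\|q\alpha\|\le1/q$, for $0\le j\le q$ we have
\begin{equation}
f_q(\theta+j\alpha)-f_q(\theta)=f_j(\theta+q\alpha)-f_j(\theta)=O(1).
\end{equation}
The points $j\alpha$ are $O(1/k)$-dense, so $f_q$ has bounded oscillation. Its mean is $q\int\log s_k=O(1)$. Thus $f_q=O(1)$, and the regularised masses satisfy $m_{p+2q}\asymp m_p$. Within a window of $O(k)$ cells, all sums of $q$ or of $k$ consecutive masses of a given parity are therefore comparable.

Let $\Pi(\theta)$ be the product of the odd and even sums over cells $1,\dots,q$. It does not depend on the gauge. We have just shown that $\Pi(\theta+j\alpha)\asymp\Pi(\theta)$ for $0\le j\le q$. By Lemma~\ref{lem:cot}, $\log\Pi$ is $O(k)$-Lipschitz. Hence $\Pi(\theta)\asymp\Pi(0)$ for all $\theta$, and we set $\epsilon_k=\Pi(0)^{-1/2}$.
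\end{proof}

\section{Segments and their gluing}
\label{app:seg}

\begin{proof}[Proof of Lemma~\ref{lem:seg}]
(i) Shift the phase by a complex $v$ with $|v|\le cY$, holding one mass of the segment fixed. By Lemma~\ref{lem:cot} the masses become $m_p\e^{\chi_p(v)}$, with $|\chi_p'|\le C/Y$ and $|\chi_p|\le1/10$. The weights $d_p=\mu m_p\e^{\chi_p}$ then lie in a fixed sector of the right half-plane, and $|d_p|\asymp d_p^0\equiv|\mu|m_p$.

So $G=(\mathrm{diag}\,d+\I H_0)^{-1}$ exists. Let $G^0$ be its counterpart for $d^0$. We have
\begin{equation}
\Re G_{pp}=\sum_i\Re d_i\,|G_{ip}|^2,\qquad G^0_{pp}=\sum_id^0_i|G^0_{ip}|^2,\qquad G_{pp}-G^0_{pp}=\sum_i(d_i^0-d_i)G^0_{ip}G_{ip}.
\end{equation}
The Cauchy-Schwarz inequality gives $|G_{pp}|\le G^0_{pp}+C(G^0_{pp}|G_{pp}|)^{1/2}$, so $|G_{pp}|\le CG^0_{pp}$. At an end site $g=m_p\e^{\chi_p}G_{pp}$, which proves the bounds on $g^{\rm L}$ and $g^{\rm R}$.

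Next, $g^{\rm LR}$ is $g^{\rm L}$ times the ratio $g^{\rm R}$ of the segment with its first site deleted. The bound just proved applies to that shorter interval too. Numbering sites from the end $p$, we have
\begin{equation}
\label{eq:cf}
m_p/g_0=d^0_1+1/(d^0_2+1/(d^0_3+\cdots)).
\end{equation}
Truncating a positive continued fraction after an even number of terms increases it. The segment has odd length, so deleting its first site lowers $g_0^{\rm R}$. This gives the bound on $g^{\rm LR}$.

(ii) Truncating Eq.~\eqref{eq:cf} after an odd number of terms decreases it. The truncated fraction is at least $E/(1+EE')$, where $E=|\mu|M$ and $E'=|\mu|M'$ are the sums of its odd and even numbered terms. This follows by induction, prepending two terms at a time:
\begin{equation}
d_1^0+\frac1{d_2^0+E'+1/E}\ge\frac{d_1^0+E}{1+(d_1^0+E)(d_2^0+E')} .
\end{equation}

(iii) The product of inverse masses in Eq.~\eqref{eq:cont} is a product of alternate $t_p^2$ and one inverse mass. Its logarithmic derivative is $O(1/Y)$ by Lemma~\ref{lem:cot}. Also $\partial_v\log\K_S=\sum_p\chi_p'd_pG_{pp}$. Hence $|\partial_v\log Z_S|\le C(1+\rho_S)/Y$ on $|v|\le cY$, where
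\begin{equation}
\rho_S=\sum_pd_p^0G^0_{pp}=\mathrm{tr}\,\frac{|\mu|^2}{|\mu|^2+H_S^2}.
\end{equation}
Cauchy's estimate, with a smaller $c$, bounds the second difference by $C(1+\rho_S)(y/Y)^2$.

Cutting a bond is a perturbation of rank two, so it changes this trace by $O(1)$. The sum of the $\rho_S$ per cell is therefore at most $CY+2\int|\mu|^2(|\mu|^2+\lambda^2)^{-1}dn$. By Eq.~\eqref{eq:thouless} and $x/(1+x)\le\log(1+x)$, this is at most $CY+2L(\I|\mu|)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Write the vector $(Z_p,Z_{p-1})$ at the last site of $I_i$ as $\mathcal Z_i(1,\mathcal R_i)$. Summing over the occupation of the joining bond gives
\begin{equation}
\mathcal Z_{i+1}=\mathcal Z_iZ_{I_{i+1}}\left(1+t^2\mathcal R_ig^{\rm L}_{i+1}\right),\qquad
\mathcal R_{i+1}=\frac{g^{\rm R}_{i+1}+t^2\mathcal R_ig^{\rm LR}_{i+1}}{1+t^2\mathcal R_ig^{\rm L}_{i+1}} .
\end{equation}
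If $|\mathcal R_i|\le2\hat g_i^{\rm R}$, the bracket is $1+O(\eta)$ and $|\mathcal R_{i+1}|\le\hat g^{\rm R}_{i+1}(1+2\eta)/(1-2\eta)\le2\hat g_{i+1}^{\rm R}$. The stated growth thus holds for the two independent initial vectors $(1,0)$ and $(1,\hat g_0^{\rm R})$, and hence for the norm.
\end{proof}

\end{document}
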